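\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\overline\partial}

\title[Approximation on Cartesian products]{Carleman and Arakelian type theorems for Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the product of arbitrary Carleman sets, in $\C^n$ or in complex manifolds, is a Carleman set. This answers a question of Stout. We also characterize topologically the nondegenerate products of closed subsets of open Riemann surfaces on which uniform holomorphic approximation is possible.
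\end{abstract}

\maketitle

\section{Introduction}

Approximation by entire functions on unbounded closed subsets of the plane is governed by topological conditions. These were found by Keldysh and Lavrentiev \cite{KL}, Arakelian \cite{Ar} and Nersesyan \cite{Ne}. In higher dimensions only special classes of sets have been treated, see \cite{FFW}. Here we study Cartesian products.

Carleman's Theorem \cite{Ca} says that a continuous function on the real line can be approximated by an entire function with an error that decays as fast as we please. Closed sets with this property are called Carleman sets. Examples in $\C^n$ include $\mathbb R^n$ \cite{Sc1} and unbounded arcs which are smooth \cite{Al} or locally rectifiable \cite{GZ}. Building on work of Manne, {\O}vrelid and Wold \cite{MOW}, Magnusson and Wold \cite{MW} characterized the stratified totally real Carleman sets by means of polynomial hulls; see \cite{AG} for recent applications. Stout asked whether the product of two Carleman sets is again a Carleman set. In \cite{MW} this is deduced from the characterization when both factors are stratified totally real. Carleman approximation on products of Riemann surfaces had been studied earlier by Chacrone, Gauthier and Nersessian \cite{CGN}.

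Arakelian type approximation asks only for a uniformly small error, but the set may have interior. Little is known about it in higher dimensions when the interior is unbounded, see \cite[Section 8]{Fo2}. The functions to be approximated have to be holomorphic along every analytic disc in the set. They form the algebra $A_D$ of Falc\'o, Gauthier, Manolaki and Nestoridis \cite{FGMN}, who proved Mergelyan's Theorem for this algebra on products of planar compact sets.

In Section \ref{control} we show that approximation on a closed set automatically comes with estimates off the set. On a product, a comparison of two nearby slices improves these estimates. In Section \ref{cutoffs} we introduce sets that admit cut-offs. This property passes to products, and it implies approximation with arbitrarily fast decay of the error. We use it to give a necessary and sufficient condition for any closed subset of a complex manifold to be a Carleman set.

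Section \ref{main} contains the two main results. Theorem \ref{stout} answers Stout's question affirmatively, with no assumption on the factors. Theorem \ref{arakelian} is the analogue of Arakelian's Theorem for products of closed subsets of open Riemann surfaces. Apart from degenerate cases, uniform approximation on such a product holds exactly when every factor satisfies Nersesyan's conditions, which are stronger than those of Arakelian. Thus the answer is topological, although on a single open Riemann surface there is no topological answer \cite{Sc2}.

In Section \ref{applications} we extend Chenoweth's theorem \cite{Ch} on maps into Oka manifolds from totally real sets to all Carleman sets. Section \ref{appendix} collects examples which separate the properties considered in the paper.

\section{Approximation with control off the set}\label{control}

Throughout, $X$ and $Y$ are second countable complex manifolds, and $E\subset X$ and $F\subset Y$ are nonempty closed sets. We write $\|f\|_S=\sup_S|f|$, with $\|f\|_\emptyset=0$. An exhaustion of $X$ is a sequence of compact sets $K_j\subset K_{j+1}^\circ$ with union $X$. The $\OO(X)$-convex hull of a compact set $K$ is denoted by $\widehat K$. All measures are complex Borel measures with compact support.

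We give $\OO(X)$ and $C(E)$ the Fr\'echet topology of uniform convergence on compact sets. Let $P(E)$ be the closure of $\OO(X)|_E$ in $C(E)$. Following \cite{FGMN}, let $A_D(E)$ be the set of $f\in C(E)$ such that $f\circ\Phi$ is holomorphic for every holomorphic map $\Phi$ from a disc to $X$ with image in $E$. Then
\[
P(E)\subset A_D(E)\subset C(E).
\]
If $X$ is a Riemann surface, $A_D(E)$ is the usual algebra $A(E)$ of continuous functions that are holomorphic on $E^\circ$.

\begin{defn}
Let $\mathcal F\subset C(E)$ and let $\eps:E\to(0,\infty)$ be continuous. We say that $\mathcal F$ is \emph{approximable within $\eps$} if for every $f\in\mathcal F$ there is $g\in\OO(X)$ with $|f-g|\le\eps$ on $E$. If this holds for every constant $\eps$, then $E$ is a \emph{set of uniform approximation} for $\mathcal F$. If it holds for every continuous $\eps$, then $E$ is a \emph{set of tangential approximation} for $\mathcal F$. A \emph{Carleman set} is a set of tangential approximation for $C(E)$.
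\end{defn}

Both kinds of approximation force $\mathcal F\subset P(E)$. The definition places no restriction on the size of $g$ outside $E$, but a bound is always available.

\begin{prop}\label{open}
Suppose that $P(E)$ is approximable within $\eps$. For every compact $K\subset X$ there are a compact $L\subset E$ and $C>0$ with the following property. If $t>0$, $f\in P(E)$ and $\|f\|_L\le t$, then some $g\in\OO(X)$ satisfies
\[
\|g\|_K\le Ct\qquad\text{and}\qquad |f-g|\le Ct\,\eps\ \text{ on }E.
\]
\end{prop}

\begin{proof}
Let $B$ be the space of $b\in P(E)$ with $\|b/\eps\|_E<\infty$. Since $\eps$ is bounded on compact sets, $B$ is a Banach space for this norm, continuously included in $P(E)$. By hypothesis the continuous linear map
\[
\OO(X)\times B\to P(E),\qquad (g,b)\mapsto g|_E+b,
\]
is onto. It is therefore open. So the image of $\{\|g\|_K\le1,\ \|b/\eps\|_E\le1\}$ contains $\{f\in P(E):\|f\|_L\le 1/C\}$ for some $L$ and $C$. Apply this to $f/(Ct)$.
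\end{proof}

On a product much more is true, provided that one factor has a point at which the conclusion of Montel's Theorem fails.

\begin{defn}
A point $y_0\in F$ is an \emph{edge point} of $F$ if there is no compact $L'\subset F$ for which the family $\{\phi\in P(F):\|\phi\|_{L'}\le1\}$ is equicontinuous at $y_0$.
\end{defn}

If $P(F)=C(F)$, every non-isolated point of $F$ is an edge point. A closed complex submanifold has no edge points.

\begin{thm}\label{slice}
Suppose that $F$ has an edge point. Let $\eps:E\to(0,\infty)$ be continuous, and suppose that $P(E\times F)$ is approximable within $(x,y)\mapsto\eps(x)$. For every compact $K\subset X$ there are a compact $L\subset E$ and $C>0$ with the following property. If $f\in P(E)$ and $\|f\|_L\le1$, then there are $g_k\in\OO(X)$ with
\[
\|g_k\|_K\to0\qquad\text{and}\qquad|f-g_k|\le C\eps\ \text{ on }E.
\]
\end{thm}

\begin{proof}
Let $V$ be a compact neighbourhood in $Y$ of an edge point $y_0$. Proposition \ref{open}, applied to $E\times F$ and $K\times V$, gives a constant $C_0$ and a compact subset of $E\times F$. We may enlarge the latter to a product $L\times L'$. As $y_0$ is an edge point, there are $c>0$, points $y_k\to y_0$ in $F$ and functions $\phi_k\in P(F)$ with
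\[
\|\phi_k\|_{L'}\le1,\qquad|\phi_k(y_k)-\phi_k(y_0)|\ge c.
\]
Let $f\in P(E)$ with $\|f\|_L\le1$. The function $f(x)\phi_k(y)$ lies in $P(E\times F)$ and has modulus at most $1$ on $L\times L'$. Hence there is $G_k\in\OO(X\times Y)$ with $\|G_k\|_{K\times V}\le C_0$ and
\[
|f(x)\phi_k(y)-G_k(x,y)|\le C_0\eps(x),\qquad (x,y)\in E\times F.
\]
Set
\[
g_k(x)=\frac{G_k(x,y_k)-G_k(x,y_0)}{\phi_k(y_k)-\phi_k(y_0)}.
\]
Subtracting the estimates at $y_k$ and $y_0$ gives $|f-g_k|\le(2C_0/c)\,\eps$ on $E$. The functions $G_k(x,\cdot)$, $x\in K$, are bounded by $C_0$ on $V$, so they form an equicontinuous family at $y_0$. Thus $\|g_k\|_K\to0$.
\end{proof}

It follows that long analytic discs in one factor prevent uniform approximation on the product.

\begin{cor}\label{discs}
Suppose that $X$ is Stein, that $F$ has an edge point, and that $E\times F$ is a set of uniform approximation for $P(E\times F)$. For every compact $K\subset X$ there is a compact $Q\subset X$ with the following property. If $U$ is a connected complex manifold and $\Phi:U\to X$ is a holomorphic map with $\Phi(U)\subset E$ and $\Phi(U)\cap K\ne\emptyset$, then $\Phi(U)\subset Q$.
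\end{cor}

\begin{proof}
Apply Theorem \ref{slice}, with $\eps=1$, to a compact neighbourhood $K_1$ of $K$. Let $f\in\OO(X)$ with $\|f\|_L\le1$. The holomorphic functions $(f-g_k)\circ\Phi$ are bounded by $C$ on $U$. They converge to $f\circ\Phi$ on the nonempty open set $\Phi^{-1}(K_1^\circ)$. By Montel's Theorem and the identity principle, $|f\circ\Phi|\le C$ on $U$. The same holds for every power of $f$, so $|f\circ\Phi|\le1$. We may therefore take $Q=\widehat L$.
\end{proof}

\section{Sets that admit cut-offs}\label{cutoffs}

The following question of Stout is recorded in \cite{MW}.

\begin{quest}\label{question}
If $E_1\subset\C^{n_1}$ and $E_2\subset\C^{n_2}$ are Carleman sets, must $E_1\times E_2$ be a Carleman set?
\end{quest}

Tangential approximation does not pass to products for formal reasons, as the next example shows.

\begin{ex}\label{liouville}
The planar sets $\C$ and $[-1,1]$ are sets of tangential approximation for $P(\C)$ and $P([-1,1])$ respectively. The function $f(z,t)=z|t|$ belongs to $P(\C\times[-1,1])$. Suppose that $g$ is entire and $f-g$ is bounded on $\C\times[-1,1]$. By Liouville's Theorem $f-g$ does not depend on $z$. Hence $\frac{\partial g}{\partial z}(0,t)=|t|$ on $[-1,1]$, which is impossible.
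\end{ex}

We therefore look for a stronger property which is visibly preserved by products. In one variable, bounded approximations to characteristic functions play a similar role in Nersesyan's work \cite{Ne}.

\begin{defn}\label{defcut}
The set $E$ \emph{admits cut-offs} if for every compact $K\subset X$ there are a compact $L\subset X$ and $C\ge1$ such that, for every compact $S\subset E$ and every $\delta>0$, some $h\in\OO(X)$ satisfies
\begin{equation}\label{cut}
\|h-1\|_K\le\delta,\qquad\|h\|_S\le C,\qquad\|h\|_{S\setminus L}\le\delta.
\end{equation}
\end{defn}

It is important that $K$ need not lie in $E$, and that $L$ and $C$ do not depend on $S$ or $\delta$.

\begin{prop}\label{product}
If $E$ and $F$ admit cut-offs, so does $E\times F$.
\end{prop}

\begin{proof}
It suffices to consider $K=K_1\times K_2$ and $S=S_1\times S_2$. Let $L_i$, $C_i$ and $h_i$ be as in Definition \ref{defcut} for the two factors, and put $h(x,y)=h_1(x)h_2(y)$. Then $|h-1|\le2\delta+\delta^2$ on $K$ and $|h|\le C_1C_2$ on $S$. On $S\setminus(L_1\times L_2)$ we have $|h|\le\max(C_1,C_2)\delta$.
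\end{proof}

\begin{thm}\label{tangential}
If $E$ admits cut-offs, then $E$ is a set of tangential approximation for $P(E)$.
\end{thm}

\begin{proof}
Choose an exhaustion $(K_j)_{j\ge1}$ such that $K_1$ meets $E$ and $K_{j+1}$ contains the set $L$ associated with $K_j$. Let $C_j$ be the constant associated with $K_j$. Put $K_0=\emptyset$ and $E_j=E\cap K_j$.

Fix $f\in P(E)$ and a continuous $\eps>0$, and let $m_j=\min_{E_j}\eps$ for $j\ge1$. Choose positive numbers $\eta_0\ge\eta_1\ge\cdots$ and functions $p_j\in\OO(X)$ with
\[
\eta_j\le\frac{m_{j+2}}{8C_{j+1}},\qquad\|f-p_j\|_{E_{j+2}}\le\eta_j.
\]
Set $g_0=p_0$ and, for $j\ge1$,
\[
g_j=h_jg_{j-1}+(1-h_j)p_j,
\]
where $h_j$ satisfies \eqref{cut} with $K=K_j$, $L=K_{j+1}$, $C=C_j$, $S=E_{j+2}$ and $\delta=\delta_j$. We have
\begin{align}
g_j-g_{j-1}&=(1-h_j)(p_j-g_{j-1}),\nonumber\\
f-g_j&=h_j(f-g_{j-1})+(1-h_j)(f-p_j).\label{split}
\end{align}
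Since $p_j$ and $g_{j-1}$ are known before $\delta_j$ is chosen, we can arrange that
\begin{gather}
\|g_j-g_{j-1}\|_{K_j}\le2^{-j-1}m_j,\label{inner}\\
|f-g_j|\le2\eta_j\quad\text{on }E_{j+2}\setminus K_{j+1}.\label{outer}
\end{gather}
Note that \eqref{outer} also holds for $j=0$. For $j\ge1$, we insert \eqref{outer} at the step $j-1$ into \eqref{split}. On $E_{j+1}\setminus K_j$ this gives
\[
|f-g_j|\le2C_j\eta_{j-1}+(1+C_j)\eta_j\le4C_j\eta_{j-1}\le m_{j+1}/2.
\]
Likewise $|f-g_0|\le m_1/2$ on $E_1$.

By \eqref{inner}, the $g_j$ converge locally uniformly to some $g\in\OO(X)$, and $|g-g_j|\le m_{j+1}/2$ on $K_{j+1}$. Every $x\in E$ lies in some $E_{j+1}\setminus K_j$, and then $|f(x)-g(x)|\le m_{j+1}\le\eps(x)$.
\end{proof}

We can now characterize Carleman sets. Given a compact $K\subset X$, call a measure $\mu$ on $E$ \emph{$K$-bounded} if there is $M$ such that $|\int g\,d\mu|\le M\|g\|_K$ for all $g\in\OO(X)$. The equivalence of (a) and (b) below is known, see \cite{GZ}. Condition (c) is an analogue of Malgrange's $P$-convexity for differential operators, whose necessity is also proved by a category argument.

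\begin{thm}\label{criterion}
For a closed set $E\subset X$, the following are equivalent:
\begin{itemize}
\item[(a)] $E$ is a Carleman set;
\item[(b)] $E$ is a set of uniform approximation for $C(E)$;
\item[(c)] no nonzero measure on $E$ annihilates $\OO(X)$, and for every compact $K\subset X$ there is a compact $L\subset E$ which contains the support of every $K$-bounded measure on $E$;
\item[(d)] $P(E)=C(E)$ and $E$ admits cut-offs.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (a) implies (b), and (d) implies (a) by Theorem \ref{tangential}. By the Hahn--Banach Theorem, the first half of (c) is equivalent to $P(E)=C(E)$.

Assume (b), so that $P(E)=C(E)$. Given $K$, take $L$ and $C$ from Proposition \ref{open} with $\eps=1$. Let $\mu$ be $K$-bounded with constant $M$, and let $f\in C(E)$ vanish on $L$. For every $t>0$ there is $g\in\OO(X)$ with $\|g\|_K\le Ct$ and $\|f-g\|_E\le Ct$. Thus
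\[
\Big|\int f\,d\mu\Big|\le Ct\,(\|\mu\|+M).
\]
Letting $t\to0$, we see that $\mu$ annihilates every such $f$. So $\mu$ is supported in $L$, and (c) holds.

Assume (c). Given $K$, take $L$ as in (c) and a continuous $\chi:X\to[0,1]$ with compact support and $\chi=1$ on $K\cup L$. Let $S\subset E$ be compact, and let $\nu$ be a measure on $K\cup S$ annihilating $\OO(X)$. The measure $\nu|_{S\setminus K}$ is $K$-bounded, hence supported in $L$. So $\nu$ is supported in $K\cup L$, and $\int\chi\,d\nu=\int1\,d\nu=0$. By the Hahn--Banach Theorem, $\chi$ is a uniform limit on $K\cup S$ of functions in $\OO(X)$. This gives \eqref{cut} with $C=2$ and with $\operatorname{supp}\chi$ in place of $L$. Hence (d) holds.
\end{proof}

\section{Carleman and Arakelian type theorems}\label{main}

Our first main result answers Question \ref{question}.

\begin{thm}\label{stout}
Let $E_i$ be a nonempty closed subset of a complex manifold $X_i$, $i=1,\dots,d$. Then $E=E_1\times\cdots\times E_d$ is a Carleman set if and only if every $E_i$ is a Carleman set.
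\end{thm}

\begin{proof}
Suppose that every $E_i$ is a Carleman set. By Theorem \ref{criterion} and Proposition \ref{product}, $E$ admits cut-offs. The algebra $P(E)$ contains all products $f_1(x_1)\cdots f_d(x_d)$ with $f_i\in C(E_i)$, so $P(E)=C(E)$ by the Stone--Weierstrass Theorem. By Theorem \ref{criterion} again, $E$ is a Carleman set. For the converse, approximate a function of $x_i$ alone and fix the other variables.
\end{proof}

For sets which may contain analytic discs, cut-offs are exactly what is needed.

\begin{prop}\label{converse}
Suppose that $F$ has an edge point. If $E\times F$ is a set of tangential approximation for $P(E\times F)$, then $E$ admits cut-offs. Hence, if both sets have edge points, $E\times F$ is a set of tangential approximation for $P(E\times F)$ if and only if both admit cut-offs.
\end{prop}

\begin{proof}
Suppose that Definition \ref{defcut} fails for some $K$, and let $(K_j)$ be an exhaustion of $X$. For each $j$ there are $S_j$ and $\delta_j$ such that \eqref{cut} has no solution with $L=K_j$, $C=j$, $S=S_j$ and $\delta=\delta_j$. The sets $E\setminus K_j$ form a locally finite family. So there is a continuous $\eps:E\to(0,1]$ with $\eps\le\delta_j/j$ on $E\setminus K_j$ for all $j$. Apply Theorem \ref{slice} with this $\eps$ and $f=1$, and fix $j$ larger than the constant obtained there. For large $k$, the function $h=1-g_k$ solves \eqref{cut} with the data of index $j$, a contradiction. The last assertion now follows from Proposition \ref{product} and Theorem \ref{tangential}.
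\end{proof}

Our second main result requires some preparation in one variable. Let $R$ be a connected open Riemann surface and $R^*$ its one-point compactification. We consider two conditions on a closed set $E\subset R$, due to Arakelian \cite{Ar} and Gauthier \cite{Gau} respectively.
\begin{itemize}
\item[(A)] The set $R^*\setminus E$ is connected and locally connected.
\item[(G)] For every compact $K\subset R$ there is a compact $Q\subset R$ containing all components of $E^\circ$ that meet $K$.
\end{itemize}

\begin{thm}\label{known}
Let $E\subset R$ be closed.
\begin{itemize}
\item[(i)] {\rm(Gauthier and Hengartner \cite{GH})} If $E$ is a set of uniform approximation for $A(E)$, then {\rm(A)} holds.
\item[(ii)] {\rm(Nersesyan \cite{Ne} in the plane, Boivin \cite{Bo} in general)} If {\rm(A)} and {\rm(G)} hold, then $E$ is a set of tangential approximation for $A(E)$.
\end{itemize}
\end{thm}

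A \emph{hole} of a closed set is a relatively compact component of its complement. Sets satisfying (A) have no holes, and neither does the intersection of two sets without holes. Every compact subset of $R$ lies in a compact set without holes. Hence, under (A), every compact subset of $E$ lies in a compact $S\subset E$ without holes. If $S$ has no holes and $D$ is a closed coordinate disc, then $S\cap D$, viewed in $\C$, has connected complement. Indeed, a bounded component of that complement would be a hole of $S$.

We use the classical theory of Behnke and Stein, for which see \cite[Section 2]{FFW}. The surface $R$ is Stein. If a compact set $S$ has no holes, then functions holomorphic near $S$ belong to $P(S)$ (Runge's Theorem). There is a Cauchy kernel $\omega(z,\zeta)$ on $R\times R$, holomorphic off the diagonal and locally of the form $\big((\zeta-z)^{-1}+\text{holomorphic}\big)d\zeta$.

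We also need two facts about planar compact sets. For a measure $\sigma$ on $\C$ write $\widehat\sigma(z)=\frac1\pi\int\frac{d\sigma(\zeta)}{z-\zeta}$, so that $\partial\widehat\sigma/\partial\bar z=\sigma$.

\begin{thm}\label{planar}
Let $Z\subset\C$ be compact with connected complement, and let $U_j$ be the components of $Z^\circ$.
\begin{itemize}
\item[(i)] Let $W$ be a Banach space. Every continuous $f:Z\to W$ which is holomorphic on $Z^\circ$ is a uniform limit of $W$-valued functions holomorphic near $Z$.
\item[(ii)] Every measure $\sigma$ on $Z$ annihilating the polynomials is a norm convergent sum $\sum_j\sigma_j$ of mutually singular measures, with $\widehat\sigma_j=0$ almost everywhere outside $U_j$.
\end{itemize}
\end{thm}

Part (i) is Mergelyan's Theorem combined with \cite[Corollary 6.2]{GG}. Part (ii) is the decomposition of annihilating measures along Gleason parts, due to Bishop, Glicksberg, Wermer and Wilken; see \cite[Chapters II and VI]{Ga}. In the terms used there, the $U_j$ are the nontrivial parts of $P(Z)$, and $\sigma_j$ is an annihilating measure absolutely continuous with respect to a representing measure for a point of $U_j$. A point at which $\widehat\sigma_j$ converges absolutely to a nonzero value has a representing measure absolutely continuous with respect to $|\sigma_j|$, so it lies in $U_j$.

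\begin{lem}\label{edge}
If $E\ne R$ is closed, is not discrete and satisfies {\rm(A)}, then $E$ has an edge point.
\end{lem}

\begin{proof}
The non-isolated points of $E$ form a nonempty proper closed subset of $R$, which cannot be open. So some non-isolated point $y_0$ of $E$ is a limit of points $a_k\notin E$. By the Weierstrass Theorem on $R$, there is $u\in\OO(R)$ whose only zero is a simple zero at $y_0$.

Let $L'\subset E$ be compact. Choose a compact $S\subset E$ without holes which contains $L'$ and a neighbourhood of $y_0$ in $E$. The function $u$ is injective near $y_0$ and bounded away from zero on the rest of $S$. Hence, for large $k$, the distance $d_k$ from $u(a_k)$ to $u(S)$ is positive. It is attained at some $u(y_k)$ with $y_k\in S$. Since $d_k\le|u(a_k)|\to0$, we have $y_k\to y_0$.

The functions $r_k=d_k/(u-u(a_k))$ are holomorphic near $S$. They satisfy $\|r_k\|_S=|r_k(y_k)|=1$ and tend to $0$ pointwise on $S\setminus\{y_0\}$. Choose $\phi_k\in\OO(R)$ with $\|2\phi_k-r_k\|_S\le1/k$. Then $\|\phi_k\|_{L'}\le1$ and $|\phi_k(y_k)|\to1/2$. On the other hand, every neighbourhood of $y_0$ contains a point $y\in S\setminus\{y_0\}$, and $\phi_k(y)\to0$. So $(\phi_k)$ is not equicontinuous at $y_0$.
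\end{proof}

\begin{lem}\label{separate}
Let $S\subset R$ be compact without holes. Let $N,T\subset S$ be compact, with disjoint open neighbourhoods $N',T'$ in $R$ such that no component of $S^\circ$ meets both $N'$ and $T'$. Then for every $t>0$ there is $p\in\OO(R)$ with
\[
\|p-1\|_N\le t,\qquad\|p\|_T\le t,\qquad\|p\|_S\le1+t.
\]
\end{lem}

\begin{proof}
Let $\Gamma$ be the convex set of $\chi\in C(S)$ with $|\chi|\le1$, $\chi=1$ on $N$ and $\chi=0$ on $T$. It suffices to show that $\Gamma$ is at distance zero from $P(S)$. If not, there are a measure $\mu$ on $S$ annihilating $\OO(R)$ and $c>0$ such that
\begin{equation}\label{hb}
\operatorname{Re}\int\chi\,d\mu\ge c\qquad\text{for all }\chi\in\Gamma.
\end{equation}

The operator $\db$ maps $C^\infty(R)$ onto the smooth $(0,1)$-forms, and $\mu$ vanishes on its kernel. Hence $\mu=\db\alpha$ for a compactly supported current $\alpha$ of bidegree $(1,0)$. Off $S$ this current is a holomorphic form. As $S$ has no holes, $\alpha=0$ off $S$. In a local coordinate $\alpha=a\,dz$, where $\partial a/\partial\bar z$ is a measure, so $a$ is locally integrable.

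Let $V$ be the union of the components of $S^\circ$ that meet $N'$, and put $\nu=\db(1_V\alpha)$. We claim that $\alpha=0$ almost everywhere outside $S^\circ$, and that $\nu$ is a measure with $|\nu|\le|\mu|$. Both assertions are local. Take a closed coordinate disc $D$ and $\varphi\in C_c^\infty(D^\circ)$ with $\varphi=1$ on a smaller open disc $D_0$. Then $\sigma=\partial(\varphi a)/\partial\bar z$ is a measure on $Z=S\cap D$ which annihilates the polynomials, and $\widehat\sigma=\varphi a$. By Theorem \ref{planar}(ii), $\varphi a=\sum_j\widehat\sigma_j$ in $L^1_{\rm loc}$. So $\varphi a=0$ almost everywhere outside $Z^\circ\subset S^\circ$. Each $U_j$ either lies in $V$ or is disjoint from it, and therefore
\[
\frac{\partial}{\partial\bar z}(1_V\varphi a)=\sum_{U_j\subset V}\sigma_j.
\]
By mutual singularity, the variation of the right side is at most $|\sigma|$. Restricting to $D_0$ proves the claim.

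Since $N'\cap S^\circ\subset V$, we have $1_V\alpha=\alpha$ on $N'$. Also $1_V\alpha=0$ on $T'$. Hence $\nu=\psi\mu$ for a Borel function $\psi$ with $|\psi|\le1$, $\psi=1$ on $N$ and $\psi=0$ on $T$. Moreover $\int\psi\,d\mu=0$, because $\nu$ is $\db$ of a compactly supported current. By the theorems of Lusin and Tietze, $\psi$ is a limit in $L^1(|\mu|)$ of elements of $\Gamma$. This contradicts \eqref{hb}.
\end{proof}

\begin{lem}\label{AG}
If a closed set $E\subset R$ satisfies {\rm(A)} and {\rm(G)}, then $E$ admits cut-offs.
\end{lem}

\begin{proof}
Let $K\subset R$ be compact. By Theorem \ref{known}(ii), Proposition \ref{open} applies with $\eps=1$. Denote by $N\subset E$ and $C_0$ the compact set and the constant it provides. Let $N'$ be a relatively compact open neighbourhood of $N$. By (G), some compact $Q\supset N'$ contains every component of $E^\circ$ that meets $N'$. Let $L$ be a compact neighbourhood of $Q$.

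Now let $S\subset E$ be compact and $\delta>0$. We may assume that $S$ contains $N$ and has no holes. Choose $t>0$ with $(1+C_0)t\le\min(\delta,1)$. Let $p$ be given by Lemma \ref{separate} with $T=S\setminus L^\circ$ and $T'=R\setminus Q$. Since $\|1-p\|_N\le t$, there is $g\in\OO(R)$ with $\|g\|_K\le C_0t$ and $\|1-p-g\|_E\le C_0t$. Then $h=1-g$ satisfies \eqref{cut} with $C=2$.
\end{proof}

For planar sets the next lemma follows from \cite{FGMN}. We use the vector-valued argument of that paper, together with Sakai's proof \cite{Sa} of Bishop's localization theorem.

\begin{lem}\label{mergelyan}
Let $E_i$ be closed subsets of open Riemann surfaces $R_i$ satisfying {\rm(A)}, and let $E=E_1\times\cdots\times E_d$. Then $A_D(E)=P(E)$.
\end{lem}

\begin{proof}
Let $S\subset R$ be compact without holes, let $W$ be a Banach space, and let $f:S\to W$ be continuous and holomorphic on $S^\circ$. We first show that $f$ is a uniform limit of finite sums $\sum_kg_kw_k$, with $g_k\in\OO(R)$ and $w_k\in W$.

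Cover $S$ by the interiors of finitely many closed coordinate discs $D_i$. Choose nonnegative $\varphi_i\in C_c^\infty(D_i^\circ)$ with sum $1$ near $S$. Given $\eta>0$, Theorem \ref{planar}(i) provides $f_i$ holomorphic near $S\cap D_i$ and within $\eta$ of $f$ on that set. The function $u=\sum_i\varphi_if_i$ is defined near $S$ and is within $\eta$ of $f$ on $S$. On a sufficiently small neighbourhood of $S$,
\[
\db u=\sum_{i,k}\varphi_k(f_i-f_k)\,\db\varphi_i=O(\eta),
\]
with a constant independent of $\eta$. Take a smooth $\theta:R\to[0,1]$, equal to $1$ near $S$ and supported in that neighbourhood and in $\bigcup_iD_i$. Then
\[
v(z)=u(z)+\frac1{2\pi i}\int_R\theta\,\db u\wedge\omega(z,\cdot)
\]
is holomorphic near $S$, and $v-f=O(\eta)$ on $S$. Riemann sums in Cauchy's formula for $v$, with the kernel $\omega$, approximate $v$ on $S$ by sums $\sum_kr_kw_k$ with scalar $r_k$ holomorphic near $S$. Runge's Theorem, applied to the $r_k$, gives the assertion.

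Now let $S_i\subset R_i$ be compact sets without holes. Let $f$ be continuous on $S_1\times\cdots\times S_d$ and holomorphic in $x_i\in S_i^\circ$, for each $i$ and each choice of the other variables. We show by induction on $d$ that $f\in P(S_1\times\cdots\times S_d)$. For $d=1$ take $W=\C$ above. For $d>1$ take $W=P(S_2\times\cdots\times S_d)$. The map $x\mapsto f(x,\cdot)$ takes values in $W$ by the induction hypothesis. It is continuous on $S_1$, and holomorphic on $S_1^\circ$ by Morera's Theorem. So the first part of the proof applies.

Every compact subset of $E$ lies in such a product with $S_i\subset E_i$, and every $f\in A_D(E)$ has the stated properties there. The lemma follows.
\end{proof}

Call a product of nonempty closed sets $E_i\subset R_i$ \emph{degenerate} if at most one factor is non-discrete, or if each $E_i$ is either discrete or equal to $R_i$. We can now prove the second main result.

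\begin{thm}\label{arakelian}
Let $E=E_1\times\cdots\times E_d$ be a nondegenerate product of nonempty closed subsets $E_i$ of open Riemann surfaces $R_i$. The following are equivalent:
\begin{itemize}
\item[(a)] $E$ is a set of uniform approximation for $A_D(E)$;
\item[(b)] $E$ is a set of tangential approximation for $A_D(E)$;
\item[(c)] every $E_i$ satisfies {\rm(A)} and {\rm(G)}.
\end{itemize}
\end{thm}

\begin{proof}
Assume (c). By Lemma \ref{AG} and Proposition \ref{product}, $E$ admits cut-offs. Theorem \ref{tangential} and Lemma \ref{mergelyan} give (b). Clearly (b) implies (a).

Assume (a). We approximate functions of one or two variables and fix the remaining variables. This shows that each $E_i$ is a set of uniform approximation for $A(E_i)$, and that each $E_i\times E_k$, $i\ne k$, is one for $P(E_i\times E_k)$. By Theorem \ref{known}(i), every $E_i$ satisfies (A).

Since $E$ is nondegenerate, we may assume that $E_1$ and $E_2$ are not discrete and that $E_1\ne R_1$. By Lemma \ref{edge}, $E_1$ has an edge point. For $i\ge2$, apply Corollary \ref{discs} to $E_i\times E_1$, with $\Phi$ the inclusion of a component of $E_i^\circ$. It shows that $E_i$ satisfies (G). In particular $E_2\ne R_2$, so $E_2$ also has an edge point. Corollary \ref{discs}, applied to $E_1\times E_2$, now shows that $E_1$ satisfies (G).
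\end{proof}

\begin{rem}\
\begin{enumerate}
\item The degenerate products present no new problem. If each $E_i$ is discrete or equal to $R_i$, then $E$ is a closed complex submanifold, and every $f\in A_D(E)$ extends holomorphically by Cartan's Theorem B. If $E_2,\dots,E_d$ are discrete, then uniform or tangential approximation on $E$ is equivalent to the same property of $E_1$. Indeed, we may approximate on each copy of $E_1$ and then extend from the submanifold $R_1\times E_2\times\cdots\times E_d$. With the theorems of Arakelian and Nersesyan, this settles both problems for all finite products of closed planar sets.
\item The implication from (c) to (b) overlaps with the work of \cite{CGN}. The main point of the theorem is that uniform approximation already forces (G).
\end{enumerate}
\end{rem}

\section{Applications}\label{applications}

Here we use Theorem \ref{criterion} to approximate manifold-valued maps. The first step is a Mergelyan type statement for the union of a Carleman set with suitable large compact sets. Its convexity assertion, for $X=\C^n$, is essentially \cite[Theorem 1.2]{MW}.

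\begin{lem}\label{union}
Let $E$ be a Carleman set in a Stein manifold $X$. Every compact $K\subset X$ lies in a compact set $H$ such that, for every compact $S\subset E$:
\begin{itemize}
\item[(a)] $H\cup S$ is $\OO(X)$-convex;
\item[(b)] every $f\in C(H\cup S)$ with $f|_H\in P(H)$ belongs to $P(H\cup S)$.
\end{itemize}
For $K=\emptyset$ we may take $H=\emptyset$.
\end{lem}

\begin{proof}
Take $L$ as in Theorem \ref{criterion}(c), with $L=\emptyset$ if $K=\emptyset$, and put $H=\widehat{K\cup L}$. We claim that every measure $\nu$ on $H\cup S$ annihilating $\OO(X)$ is supported in $H$. The measure $\mu=\nu|_{S\setminus H}$ satisfies
\[
\Big|\int g\,d\mu\Big|\le\|\nu\|\,\|g\|_H=\|\nu\|\,\|g\|_{K\cup L},\qquad g\in\OO(X).
\]
So $\mu$ agrees on $\OO(X)$ with a measure $\lambda$ on $K\cup L$. Then $\mu-\lambda|_L$ is a $K$-bounded measure on $E$, and is supported in $L$. Hence $\mu$ is supported in $L\subset H$, which means that $\mu=0$.

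The claim gives (b) by the Hahn--Banach Theorem. For (a), suppose that $x\notin H\cup S$ lies in the hull of $H\cup S$, and let $m$ be a probability measure on $H\cup S$ representing $x$. If $g\in\OO(X)$ and $g(x)=0$, then $gm$ annihilates $\OO(X)$ and so is supported in $H$. These functions $g$ have no common zero on $S$. Hence $m$ is supported in $H$, and $x\in\widehat H=H$, a contradiction.
\end{proof}

Let $Y$ be a connected complex manifold, and let $\rho$ be the distance of a complete Riemannian metric on $Y$. Let $T$ be a compact $\OO(X)$-convex subset of a Stein manifold $X$. We recall two results.

Poletsky's Theorem \cite{Po} concerns continuous maps $f:T\to Y$. Suppose that every point of $T$ has a compact neighbourhood $V$ such that $f|_{T\cap V}$ is a uniform limit of maps holomorphic near $T\cap V$. Then the graph of $f$ has a basis of Stein neighbourhoods in $X\times Y$.

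The Oka principle \cite[Theorem 5.4.4]{Fo} applies when $Y$ is an Oka manifold. If $f:X\to Y$ is continuous and is holomorphic near $T$, then $f$ is homotopic to a holomorphic map through maps as close as we wish to $f$ on $T$.

For totally real sets the following theorem is due to Chenoweth \cite{Ch}, whose inductive scheme we follow.

\begin{thm}
Let $E$ be a Carleman set in a Stein manifold $X$, and let $Y$ be an Oka manifold. For every continuous $f:X\to Y$ and every continuous $\eps:E\to(0,\infty)$, there is a holomorphic $g:X\to Y$ with $\rho(f,g)\le\eps$ on $E$.
\end{thm}

\begin{proof}
Choose an exhaustion $\emptyset=H_0\subset H_1\subset\cdots$ by sets as in Lemma \ref{union}. Take $0<\eta_j\le2^{-j-1}$ with $\eta_j\le2^{-j-1}\eps$ on $E\cap H_{j+2}$. Starting from $f_0=f$, we construct continuous maps $f_j:X\to Y$, holomorphic near $H_j$, such that $f_{j+1}=f_j$ outside $H_{j+2}$ and
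\[
\rho(f_{j+1},f_j)\le\eta_j\quad\text{on }T_j=H_j\cup(E\cap H_{j+2}).
\]
These maps then converge locally uniformly, and their limit is the required $g$.

Suppose that $f_j$ has been constructed. The set $T_j$ is $\OO(X)$-convex, and $f_j|_{T_j}$ satisfies the hypothesis of Poletsky's Theorem. This is clear at points of $H_j$. At the other points it follows from $P(E)=C(E)$, using a chart of $Y$. Let $\Omega$ be a Stein neighbourhood of the graph. Embed $\Omega$ as a closed submanifold of some $\C^N$ by a map $\iota$. By the Docquier--Grauert Theorem, a neighbourhood of $\iota(\Omega)$ retracts holomorphically onto $\iota(\Omega)$.

The components of $x\mapsto\iota(x,f_j(x))$ are continuous on $T_j$ and holomorphic near $H_j$. By the Oka--Weil Theorem and Lemma \ref{union}(b), they belong to $P(T_j)$. We approximate them by functions in $\OO(X)$, retract, and project to $Y$. This produces a map $u$, holomorphic near $T_j$ and arbitrarily close to $f_j$ on $T_j$.

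Moving along short geodesics in a small neighbourhood of $T_j$, we deform $f_j$ to a continuous map $X\to Y$ which equals $u$ near $T_j$. We then apply the Oka principle. Together these steps give a homotopy $F_t:X\to Y$, $0\le t\le1$, with $F_0=f_j$, with $F_1$ holomorphic, and with $\rho(F_t,f_j)\le\eta_j$ on $T_j$. Let $\tau:X\to[0,1]$ be continuous, equal to $1$ near $H_{j+1}$ and supported in $H_{j+2}$. The map $f_{j+1}(x)=F_{\tau(x)}(x)$ has the required properties.
\end{proof}

By Theorem \ref{stout}, this applies in particular to every finite product of Carleman sets in Stein manifolds.

\section{Appendix: Examples separating the conditions}\label{appendix}

For approximation of the algebra $P(E)$ we have
\[
\text{cut-offs}\ \overset{(1)}{\Longrightarrow}\ \text{tangential approximation}\ \overset{(2)}{\Longrightarrow}\ \text{uniform approximation}.
\]
Neither implication can be reversed. For (1) take $E=\C$, which admits no cut-offs by the maximum principle. For (2) take a closed half-plane $\Pi$. It is a set of uniform approximation by Arakelian's Theorem. It violates (G), which is necessary for tangential approximation on proper closed subsets of the plane \cite{Gau}.

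By Theorem \ref{arakelian}, uniform approximation fails on $\Pi\times\Pi$, on $\Pi\times\overline{\mathbb D}$ and even on $\Pi\times[0,1]$, although it holds on each factor. In contrast, let $B$ be the union of the closed discs of radius $1$ centred at the even integers. Then $B$ satisfies (A) and (G). So $B\times B$ is a connected set with unbounded interior on which tangential approximation holds for $A_D$.

Finally, the first half of condition (c) in Theorem \ref{criterion} does not imply the second.

\begin{ex}
Let $\gamma_k$ consist of the two vertical sides and the top side of the rectangle $[\frac1{2k+1},\frac1{2k}]\times[0,k]$ in $\C$. Let $E$ be the union of all the $\gamma_k$ and the ray $\{iy:y\ge0\}$. This closed set has no holes and no interior, so $P(E)=C(E)$ by Lavrentiev's Theorem. By Cauchy's Theorem, the measure $dz$ on $\gamma_k$ is $[0,1]$-bounded for every $k$. The supports of these measures lie in no common compact set, so $E$ is not a Carleman set.
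\end{ex}

\end{document}
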